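\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}

\title{Packing Perfect Matchings Is as Hard as Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bipartite graph, one maximum flow computation decides whether a given number of perfect matchings can be packed fractionally, so this problem now takes nearly linear time. We show that in general graphs it is as hard as linear programming. Every linear feasibility problem reduces, in nearly linear time, to deciding whether an unweighted simple graph of maximum degree $8$ has a fractional packing of six perfect matchings. The reduction increases errors only polynomially. The exact problem is P-complete and, under the $k$-Cycle Hypothesis, needs $m^{2-o(1)}$ time on graphs with $m$ edges.

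The same construction applies to the tools behind fast flow algorithms. Minimizing a separable convex quadratic over the perfect matching polytope is as hard as linear programming. The analogue of an electrical flow that keeps a family of disjoint blossoms tight is as hard as solving general sparse linear systems, even if its energy is needed only up to a polynomial factor.
\end{abstract}

\section{Introduction}

Maximum flow and bipartite matching have long served as test cases for new algorithmic methods. M\k{a}dry \cite{Madry13} broke the $m^{3/2}$ barrier for unit capacities by perturbing an interior-point method. He then recast that algorithm as a sequence of augmentations by electrical flows, and obtained $\tO(m^{10/7}U^{1/7})$ time\footnote{The notation $\tO(\cdot)$ hides polylogarithmic factors.} for maximum flow and bipartite $b$-matching, where $U$ bounds the capacities or demands \cite{Madry16}. Work on this approach \cite{LeeS14,KathuriaLS20} led to the almost-linear time algorithm of Chen et al.\ \cite{ChenKLPPS22}, which also handles separable convex costs. Wice \cite{Wice26} recently gave an $\tO(m)$-time algorithm for minimum cost flow with polynomially bounded data.

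These algorithms move through the interior of a polytope and round only at the end. It is therefore natural to ask which other polytopes they can handle. Some limits are known. Itai \cite{Itai78} showed that two-commodity flow is polynomially equivalent to linear programming, and Ding, Kyng and Zhang \cite{DingKZ22} gave a nearly linear time reduction. Kyng and Zhang \cite{KyngZ17} proved that slight generalizations of Laplacians are complete for linear systems. Results of the same kind hold for three-way transportation polytopes \cite{DeLoeraO06} and for relaxations of several NP-hard problems \cite{PrusaW19}. The polytopes in these results have fractional vertices.

\paragraph{Matchings in General Graphs.}
The perfect matching polytope of Edmonds \cite{Edmonds65} is integral, and it is the obvious next candidate. As recounted in \cite{Madry16}, running times for general graphs have tended to catch up with those for bipartite graphs. This has happened again: maximum cardinality matchings and $f$-factors can now be found in almost-linear time \cite{OpenAI26}. For weighted matching in sparse graphs, the best published bound that we know of is still $\tO(m\sqrt n)$ \cite{GabowT91,DuanPS18}.

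There are polyhedral signs that the two cases differ. Rothvoss \cite{Rothvoss17} proved that the perfect matching polytope has no compact extended formulation, and Cunningham and Green-Kr\'otki \cite{CunninghamG86} found facets of its dominant with large coefficients. Neither result bounds the running time of an algorithm.

\subsection{Our Contribution}

We separate the two cases on an unweighted problem. A \emph{packing} in a graph assigns nonnegative weights to perfect matchings so that the matchings through any edge have total weight at most $1$. Its \emph{value} is the sum of the weights, and $\pi(G)$ denotes the largest value. If $G$ is bipartite, then $\pi(G)\ge6$ holds exactly when $G$ has a $6$-regular spanning subgraph, which is a $b$-matching question.

Throughout, $A$ is an integer matrix with $n$ columns and $b$ is an integer vector. Their entries have absolute value at most $X$, where $X\ge2$. We write $N$ for the total number of rows, columns and nonzero entries of $A$, and set
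\[
P:=\{y\in[0,1]^n: Ay=b\}.
\]

\begin{theorem}\label{thm:main}
Given $A$ and $b$, one can construct a simple graph $G$ of maximum degree at most $8$ with $O(N\log(NX))$ edges, in time nearly linear in this bound, such that:
\begin{enumerate}
\item[(a)] $\pi(G)\ge6$ if and only if $P\ne\emptyset$;
\item[(b)] from the edge loads of any packing of value $6-\eps$ one can read off $y\in[0,1]^n$ with $\|Ay-b\|_\infty\le(NX)^{O(1)}\eps$.
\end{enumerate}
\end{theorem}

So a fast high-accuracy algorithm for packing would be an equally fast algorithm for sparse linear programs. We know of no subquadratic algorithm for these. For the exact problem we obtain a lower bound from the following conjecture \cite{AnconaHRVW19,LincolnV20}.

\medskip\noindent\textbf{$k$-Cycle Hypothesis.} \emph{For every $\eps>0$ there is a $k$ such that directed cycles of length $k$ in graphs with $m$ arcs cannot be detected in $O(m^{2-\eps})$ time.}

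\begin{theorem}\label{thm:exact}
Deciding whether $\pi(G)\ge6$, for a simple graph $G$ with $m$ edges and maximum degree at most $8$, is P-complete. Under the $k$-Cycle Hypothesis it cannot be done in $O(m^{2-\eps})$ time for any $\eps>0$.
\end{theorem}

For bipartite graphs the same question takes $\tO(m)$ expected time \cite{Wice26}. Theorems \ref{thm:convex} and \ref{thm:electrical} extend the hardness to convex costs and to electrical flows with blossom constraints.

The proof has two parts. A $9$-cycle whose edges are partly saturated turns one blossom inequality into an inequality among three variables of our choice. A ring of saturated edges then makes all the remaining blossom inequalities hold automatically.

\paragraph{What Is Not Proved.}
The main open problem in this direction is an almost-linear time algorithm for weighted matching in general graphs. We do not solve it, and we give no faster algorithm. Our results also do not show that weighted matching is hard, because the reduction depends on fractional solutions. They show that an algorithm for it cannot be a general convex-cost solver, as in the bipartite case, unless linear programming itself becomes almost linear.

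\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:reduction} gives the reduction, proves Theorem \ref{thm:main}, and treats convex costs and electrical flows. Section \ref{sec:exact} proves Theorem \ref{thm:exact}. Three routine proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Loads.}
Our intermediate graphs may have parallel edges. For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. For $g\in\bbR^E$ and $F\subseteq E$, let $g(F):=\sum_{e\in F}g_e$. Given nonnegative weights on perfect matchings, the \emph{load} $g_e$ is the total weight of the matchings containing $e$. If the edges have capacities $u_e$, a packing must satisfy $g\le u$. When no capacities are specified, they all equal $1$.

\paragraph{The Perfect Matching Polytope.}
We use Edmonds' theorem in the following scaled form.

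\begin{fact}[\cite{Edmonds65}]\label{fa:edmonds}
Let $\lambda>0$. A vector $g\in\bbR^E$ is the load vector of perfect matchings of total weight $\lambda$ if and only if $g\ge0$, $g(\delta(v))=\lambda$ for every vertex $v$, and $g(\delta(S))\ge\lambda$ for every vertex set $S$ of odd size.
\end{fact}

The case $\lambda=1$ describes the perfect matching polytope. The constraints on odd sets are the \emph{blossom inequalities}.

\paragraph{Triple Systems.}
A \emph{triple system} has variables $z_0,z_1,\dots$ and $q\ge1$ equations of the form
\[
\ell_1+\ell_2+\ell_3=0,
\]
where each $\ell_j$ is a \emph{literal} $\pm z_i$. A variable may occur several times in an equation, and every variable occurs somewhere. A \emph{solution} satisfies all the equations and has $z_0=1$ and $z_i\in[-1,1]$ for every $i$.

The next lemma follows the usual method of reducing coefficients by binary expansion \cite{Itai78,DeLoeraO06,KyngZ17,PrusaW19}. Let $K=O(NX)$ be the least power of two that is at least $2$ and exceeds $\sum_j|A_{ij}|+|b_i|$ for every row $i$. The proof is in Appendix \ref{app:triple}.

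\begin{lemma}\label{lem:triple}
One can construct a triple system with $q=O(N\log K)$ equations, in time nearly linear in this bound, with the following properties. Write $y=(z_1,\dots,z_n)$.
\begin{enumerate}
\item[(a)] The map $z\mapsto y$ is a bijection from the solutions onto $P$.
\item[(b)] If a real vector $z$ has $z_0=1$ and satisfies every equation up to error $\eta$, then $\|Ay-b\|_\infty\le3Kq\eta$. If also $z_i\le1+\eta$ for all $i$, then $y\in[-2\eta,1+\eta]^n$.
\end{enumerate}
\end{lemma}

\section{Encoding Linear Programs by Perfect Matchings}\label{sec:reduction}

Fix a triple system with $q$ equations. We first encode it by a multigraph $H$ with capacities at most $3$, and remove the capacities afterwards. Some edges of $H$ will be called \emph{pinned}. Their load equals their capacity in every packing of value $6$.

\subsection{The Construction}

\paragraph{Clause Cycles.}
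Each equation $\ell_1+\ell_2+\ell_3=0$ gives two \emph{clauses}, $(\ell_1,\ell_2,\ell_3)$ and $(-\ell_1,-\ell_2,-\ell_3)$. A clause stands for the inequality that its three literals have a nonnegative sum. For each clause we create a cycle on nine new vertices,
\[
a_1,\ a_1',\ w_1,\ a_2,\ a_2',\ w_2,\ a_3,\ a_3',\ w_3,
\]
whose edges all have capacity $3$. The edge $a_ja_j'$ is a \emph{middle edge}, labeled by the $j$th literal of the clause. The six edges at $w_1,w_2,w_3$ are pinned.

\paragraph{Variable Rings.}
For each variable $z_i$, there are as many middle edges labeled $z_i$ as labeled $-z_i$. Arrange these edges in a cyclic order in which the two labels alternate. Between any two consecutive ones, add a new vertex called a \emph{connector}. Join it to the primed endpoint of the earlier edge and to the unprimed endpoint of the later edge. These two \emph{side edges} have capacity $2$.

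A side edge takes the label of the middle edge it touches. So the two side edges at a connector have opposite labels. Each clause cycle is left by exactly six edges, namely two side edges for each of its literals.

To impose $z_0=1$, choose one side edge $e_0$ labeled $-z_0$, lower its capacity to $0$, and declare it pinned.

\paragraph{The Backbone.}
There are $6q$ connectors. Give each of them two tokens, and split the $12q$ tokens arbitrarily into groups $B_1,\dots,B_{4q}$ of three. Add vertices $h_1,\dots,h_{4q}$, with indices taken modulo $4q$. For each token in $B_i$, join its connector to $h_i$ and to $h_{i+1}$ by pinned edges of capacity $1$. Each $h_i$ then has six of these \emph{backbone edges}, and each connector has four.

\medskip
The multigraph $H$ has $28q$ vertices, $54q$ edges and maximum degree $6$. The capacities at any vertex sum to at most $8$. At each $w_j$ and each $h_i$ they sum to exactly $6$, and every pinned edge other than $e_0$ is incident to such a vertex.

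\subsection{From Solutions to Packings}

For an assignment $z$ to the variables, define $g^z\in\bbR^E$ by
\begin{equation}\label{eq:gz}
g^z_e:=\begin{cases}
1+\ell&\text{if $e$ is a side edge labeled $\ell$,}\\
2-\ell&\text{if $e$ is a middle edge labeled $\ell$,}\\
u_e&\text{otherwise.}
\end{cases}
\end{equation}
If $C$ is the cycle of a clause $(\ell_1,\ell_2,\ell_3)$, then
\begin{equation}\label{eq:clause}
g^z(\delta(C))=6+2(\ell_1+\ell_2+\ell_3).
\end{equation}
Thus the blossom inequality of $C$ is the inequality that the clause stands for. We now check that no other blossom inequality interferes.

\begin{lemma}\label{lem:complete}
If $z$ is a solution, then $g^z$ is the load vector of a packing of value $6$ in $H$.
\end{lemma}

\begin{proof}
Write $g=g^z$. Side edges have load in $[0,2]$ and middle edges have load in $[1,3]$. Also $g_{e_0}=1-z_0=0$. Hence $0\le g\le u$. The total load is $3+(2-\ell)+(1+\ell)=6$ at an endpoint of a middle edge, and $4+(1+\ell)+(1-\ell)=6$ at a connector. It is also $6$ at every $w_j$ and $h_i$.

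By Fact \ref{fa:edmonds}, it remains to prove $g(\delta(S))\ge6$ for every odd set $S$.

Suppose first that $S$ contains some but not all of the vertices $h_i$. Then there are at least two indices $i$ such that exactly one of $h_i,h_{i+1}$ lies in $S$. Each of the three tokens in such a group $B_i$ has exactly one of its two edges in $\delta(S)$, wherever its connector lies. This gives $g(\delta(S))\ge6$.

Otherwise we may assume that $S$ contains no $h_i$. Indeed, $H$ has an even number of vertices, so the complement of $S$ is odd and defines the same cut. Each connector in $S$ now contributes $4$ to the cut through its backbone edges. There are three cases.

\emph{$S$ contains at least two connectors.} Then $g(\delta(S))\ge8$.

\emph{$S$ contains exactly one connector $f$.} If $S=\{f\}$, the cut has load $6$. Otherwise $S$ meets a clause cycle $C$. If $C\not\subseteq S$, then at least two edges of $C$ are cut. Each has load at least $1$, so $g(\delta(S))\ge4+2$. If $C\subseteq S$, the side edges leaving $C$ have total load $6$ by \eqref{eq:clause}. They all end in connectors, and those ending in $f$ have total load at most $2$. So $g(\delta(S))\ge4+4$.

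\emph{$S$ contains no connector.} Then every component of $H[S]$ is a clause cycle or a subpath of one. Some component $Q$ has odd size, and $\delta(Q)\subseteq\delta(S)$. If $Q$ is a clause cycle, then $g(\delta(Q))=6$ by \eqref{eq:clause}. If $Q$ is a path on $2j+1$ vertices, then $j$ of these vertices cover all of its edges, so its edges have total load at most $6j$. Hence $g(\delta(Q))\ge6(2j+1)-2\cdot6j=6$.
\end{proof}

\subsection{From Packings to Solutions}

We state the converse for arbitrary real vectors, so that it also applies in Section \ref{sec:convex}. Given $g\in\bbR^E$, its \emph{decoding} is the assignment with $z_0:=1$ and $z_i:=g_{e_i}-1$ for $i\ge1$, where $e_i$ is a fixed side edge labeled $z_i$.

\begin{lemma}\label{lem:sound}
Let $\eta\ge0$, and suppose that $g\in\bbR^E$ satisfies
\begin{enumerate}
\item[(i)] $|g(\delta(v))-6|\le\eta$ for every vertex $v$;
\item[(ii)] $|g_e-u_e|\le\eta$ for every pinned edge $e$;
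\item[(iii)] $g(\delta(C))\ge6-\eta$ for every clause cycle $C$.
\end{enumerate}
Then the decoding $z$ of $g$ satisfies every equation up to error $166q\eta$. If $g\ge0$, then also $|z_i|\le1+55q\eta$ for all $i$.
\end{lemma}

\begin{proof}
For a side edge $e$ labeled $\ell$, put $d_e:=g_e-(1+\ell)$.

At an endpoint of a middle edge, (i) and (ii) show that the middle edge and the side edge have total value within $2\eta$ of $3$. So the values $d_e$ of the two side edges touching a middle edge differ by at most $4\eta$. At a connector, the side edges $e,e'$ have total value within $5\eta$ of $2$. Their labels are opposite, so $|d_e+d_{e'}|\le5\eta$.

We have $d_{e_i}=0$ for $i\ge1$, and $|d_{e_0}|=|g_{e_0}|\le\eta$ by (ii). A ring has at most $6q$ middle edges and at most $6q$ connectors. Walking around the ring of $z_i$ from $e_i$ therefore gives, for every side edge $e$,
\begin{equation}\label{eq:drift}
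|d_e|\le\eta+6q\cdot9\eta\le55q\eta.
\end{equation}
For a clause $(\ell_1,\ell_2,\ell_3)$ with cycle $C$, conditions (iii) and \eqref{eq:drift} give
\[
6-\eta\le g(\delta(C))\le6+2(\ell_1+\ell_2+\ell_3)+330q\eta.
\]
Hence $\ell_1+\ell_2+\ell_3\ge-166q\eta$. The opposite clause gives the matching upper bound.

Finally, each of $z_i$ and $-z_i$ labels some side edge. If $g\ge0$, then \eqref{eq:drift} yields $1\pm z_i\ge-55q\eta$.
\end{proof}

The capacities are removed by a local replacement, described in Appendix \ref{app:simple}.

\begin{lemma}\label{lem:simple}
From $H$ one can construct in linear time a simple graph $G$ with $O(q)$ edges and maximum degree at most $8$ such that the following hold. If $H$ has a packing of value $6$, then so does $G$. From the loads of any packing in $G$ one can compute, in linear time, the loads of a packing of the same value in $H$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
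Apply Lemma \ref{lem:triple}, build $H$, and apply Lemma \ref{lem:simple}. If $P\ne\emptyset$, then $\pi(G)\ge6$ by Lemmas \ref{lem:complete} and \ref{lem:simple}.

Conversely, take a packing of value $6-\eps$ in $G$, and let $g$ be the load vector of the corresponding packing in $H$. We have $\eps\ge0$, since $H$ has vertices of total capacity $6$. Conditions (i) and (iii) of Lemma \ref{lem:sound} hold with $\eta=\eps$ by Fact \ref{fa:edmonds}. At a vertex of total capacity $6$ the total unused capacity is $\eps$, and $g_{e_0}=0$. So (ii) holds as well.

Put $\eta':=166q\eps$. By Lemmas \ref{lem:sound} and \ref{lem:triple}(b), the decoding gives $y\in[-2\eta',1+\eta']^n$ with $\|Ay-b\|_\infty\le3Kq\eta'$. Clipping $y$ to $[0,1]^n$ adds at most $2K\eta'$ to the error. The final error is at most
\begin{equation}\label{eq:error}
5Kq\eta'=830Kq^2\eps=(NX)^{O(1)}\eps.
\end{equation}
This proves (b). Taking $\eps=0$ completes the proof of (a).
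\end{proof}

\subsection{Convex Costs and Electrical Flows}\label{sec:convex}

In bipartite graphs, separable convex costs can be minimized over the perfect matching polytope in almost-linear time \cite{ChenKLPPS22}. In general graphs a sum of squares is already hard.

\begin{theorem}\label{thm:convex}
Let $H$ be the multigraph constructed from $A$ and $b$, and let
\[
\Phi(x):=\sum_{e\text{ pinned}}(6x_e-u_e)^2.
\]
The minimum of $\Phi$ over the perfect matching polytope of $H$ is zero if and only if $P\ne\emptyset$. From any point $x$ of this polytope with $\Phi(x)\le\eta^2$ one can read off $y\in[0,1]^n$ with $\|Ay-b\|_\infty\le830Kq^2\eta$.
\end{theorem}

\begin{proof}
If $z$ is a solution, then $g^z/6$ lies in the polytope and $\Phi(g^z/6)=0$. Conversely, if $\Phi(x)\le\eta^2$, then $g=6x$ is nonnegative and satisfies the hypotheses of Lemma \ref{lem:sound}. We conclude as in \eqref{eq:error}.
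\end{proof}

\paragraph{Electrical Flows with Blossoms.}
An augmentation in the style of \cite{Madry16} moves along a direction of minimum energy. On a face of the perfect matching polytope, that direction must also keep the tight blossom inequalities tight. This suggests the following problem. We are given a multigraph, resistances $r_e>0$, an edge $e_0$, and a family $\mathcal B$ of disjoint odd vertex sets. The task is to minimize the energy $\sum_er_ef_e^2$ over all $f\in\bbR^E$ with
\begin{equation}\label{eq:electrical}
f_{e_0}=-1,\qquad f(\delta(v))=0\ \text{ for all vertices }v,\qquad f(\delta(S))=0\ \text{ for all }S\in\mathcal B.
\end{equation}
If $\mathcal B$ is empty and the graph is bipartite, this asks for the unit electrical flow between the endpoints of $e_0$ in the rest of the graph. If $\mathcal B$ is empty and the graph is arbitrary, it is still a symmetric diagonally dominant system, which can be solved in nearly linear time \cite{SpielmanT04}. Blossoms of size nine make the problem as hard as an arbitrary linear system.

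\begin{theorem}\label{thm:electrical}
Suppose that $Ay=b$ has a solution in $[0,1]^n$, and let $\alpha\ge1$ and $0<\gamma<1$. Let $\mathcal B$ be the family of clause cycles of $H$. There are explicit resistances in $[1,\alpha(NX/\gamma)^{O(1)}]$ for which \eqref{eq:electrical} is feasible and has the following property. From any feasible $f$ whose energy is within a factor $\alpha$ of the minimum, one can read off $y\in\bbR^n$ with $\|Ay-b\|_\infty\le\gamma$.
\end{theorem}

A linear system with a solution in $[-R,R]^n$ is brought to this form by substituting $R(2y_j-1)$ for its $j$th unknown.

\begin{proof}
Put $\eta:=\gamma/(498Kq^2)$. Give resistance $54q\alpha/\eta^2$ to the pinned edges other than $e_0$, and resistance $1$ to all other edges.

Let $g^\circ$ be the vector \eqref{eq:gz} with all variables, including $z_0$, set to zero. Then $g^\circ(\delta(v))=6$ for every vertex, $g^\circ(\delta(C))=6$ for every clause cycle, and $g^\circ_{e_0}=1$. If $z$ is a solution of the triple system, then $g^z-g^\circ$ satisfies \eqref{eq:electrical}. Its entries lie in $[-1,1]$, and it vanishes on the edges of high resistance. So the minimum energy is at most $54q$.

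A feasible $f$ of energy at most $54q\alpha$ has $|f_e|\le\eta$ on every edge of high resistance. Hence $g=g^\circ+f$ satisfies the hypotheses of Lemma \ref{lem:sound}. By Lemma \ref{lem:triple}(b), its decoding gives $\|Ay-b\|_\infty\le3Kq\cdot166q\eta=\gamma$.
\end{proof}

\section{An $m^{2-o(1)}$ Lower Bound for the Exact Problem}\label{sec:exact}

A linear program with $N$ small coefficients can have solutions whose entries are about $N$ bits long. We use one such long number to store many path counts at once, and a second part of the program to extract one of them.

\subsection{Removing the Bounds on the Variables}

\begin{lemma}\label{lem:unbounded}
Deciding whether $\{y\ge0:Ay=b\}$ is nonempty reduces, in time nearly linear in $N\log^2(NX)$, to deciding whether $\pi(G)\ge6$ for a simple graph $G$ of maximum degree at most $8$ with $O(N\log^2(NX))$ edges.
\end{lemma}

\begin{proof}
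If the system is feasible, it has a basic solution. By Cramer's rule, each entry of that solution is at most the absolute value of a determinant of order at most $N$ whose entries are bounded by $X$. So each entry is at most $(NX)^N\le2^\Lambda$, where $\Lambda:=N\lceil\log_2(NX)\rceil$. The system is therefore feasible if and only if
\[
\tau_0=1,\qquad2\tau_t=\tau_{t-1}\quad(1\le t\le\Lambda),\qquad Ay-\tau_\Lambda b=0
\]
has a solution with all variables in $[0,1]$. This system has size $O(\Lambda)$ and coefficients bounded by $X$. Apply Theorem \ref{thm:main}(a).
\end{proof}

Any system of linear equations and inequalities can be put in this form, with a constant factor increase in size, by adding slack variables and splitting free variables.

\subsection{Detecting Cycles}

Let $T(t):=\min\{2t,2-2t\}$ be the tent map on $[0,1]$. Iterating it is a standard way to reach the low-order bits of a number with few piecewise linear operations; see, for example, \cite{Telgarsky16}. If $D(s)$ is the distance from $s$ to the nearest even integer, then $D(2s)=T(D(s))$. Hence
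\begin{equation}\label{eq:tent}
T^L(\xi)=D(2^L\xi)\qquad\text{for all }\xi\in[0,1].
\end{equation}
A linear program can perform this iteration, as we prove in Appendix \ref{app:tent}.

\begin{lemma}\label{lem:tent}
Fix $t_0\in[0,1]$. The linear program that maximizes $\sum_{j=1}^L4^{-j}t_j$ subject to
\[
0\le t_j\le2t_{j-1},\qquad t_j\le2-2t_{j-1}\qquad(1\le j\le L)
\]
has the unique optimal solution $t_j=T^j(t_0)$.
\end{lemma}

\begin{lemma}\label{lem:cycle}
Fix $k\ge3$. Detecting a directed $k$-cycle in a graph with $m$ arcs reduces in $\tO(m)$ time to $O(\log m)$ linear feasibility problems. Each has $O(m\log m)$ variables, constraints and nonzero coefficients, and its coefficients are integers bounded by $O(m^k)$.
\end{lemma}

\begin{proof}
Delete isolated vertices. By color coding \cite{AlonYZ95}, it suffices to solve $O(\log m)$ instances in which the vertices are split into classes $V_0,\dots,V_{k-1}$ and every arc goes from some $V_r$ to $V_{r+1\bmod k}$. In such an instance, every closed walk of length $k$ is a cycle.

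Let $V_0=\{1,\dots,p\}$, where we may assume $p\ge1$. Redirect the arcs entering $V_0$ to a copy $V_k$ of $V_0$. Let $\omega_{ij}$ be the number of paths from $i\in V_0$ to the copy of $j$ in the resulting acyclic graph. We must decide whether $\sum_i\omega_{ii}>0$. Let $B$ be the least power of two with $B\ge8m^k$. Then $\sum_{i,j}\omega_{ij}\le B/8$.

\emph{Storing the counts.} Introduce a variable for each vertex. The equations $Bx_1=1$ and $Bx_i=x_{i-1}$ give $i\in V_0$ the value $B^{-i}$. Require the value of every other vertex to be the sum of the values of its in-neighbors. The copy of $j$ then has the value $x_j'=\sum_i\omega_{ij}B^{-i}$. The further equations $s_1=x_1'$ and $Bs_j=s_{j-1}+Bx_j'$ force $s_p=\xi$, where
\[
\xi:=\sum_{i,j}\omega_{ij}B^{-(p+i-j)}=\sum_{d=1}^{2p-1}c_dB^{-d},\qquad c_d:=\sum_{p+i-j=d}\omega_{ij}.
\]
We have $0\le\xi\le1/8$ and $c_p=\sum_i\omega_{ii}$.

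\emph{Extracting one digit.} Define $L=O(m\log m)$ by $2^L=2B^{p-1}$. Then $2^L\xi=\sum_d2c_dB^{p-1-d}$. The terms with $d<p$ are even integers, and the remaining terms sum to at most $1/4$. By \eqref{eq:tent},
\[
T^L(\xi)=\frac{2c_p}{B}+\sum_{d>p}2c_dB^{p-1-d}.
\]
The last sum is at most $1/(4B)$. So $c_p>0$ if and only if $B\cdot T^L(\xi)\ge1$.

Add to our equations the constraints of Lemma \ref{lem:tent}, with $t_0=s_p$. To keep the coefficients small, also add $o_{L+1}=0$ and $4o_j=t_j+o_{j+1}$ for $1\le j\le L$, and maximize $o_1=\sum_j4^{-j}t_j$. This linear program has size $O(m\log m)$. It has a unique optimal solution, in which $t_L=T^L(\xi)$.

Now form the system that consists of the constraints of this program, the constraints of its dual, the equality of the two objectives, and the inequality $Bt_L\ge1$. By strong duality, it is feasible if and only if the optimal solution satisfies $Bt_L\ge1$. This holds exactly when the instance has a $k$-cycle.
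\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Suppose that $\pi(G)\ge6$ can be decided in $O(m^{2-\eps})$ time for some $0<\eps<1$. By Lemmas \ref{lem:cycle} and \ref{lem:unbounded}, directed $k$-cycles can then be detected in $\tO(m^{2-\eps})=O(m^{2-\eps/2})$ time for every fixed $k$. This contradicts the $k$-Cycle Hypothesis.

The problem is in P by Fact \ref{fa:edmonds}, the separation algorithm of Padberg and Rao \cite{PadbergR82}, and the ellipsoid method. Linear feasibility is P-hard \cite{DobkinLR79}. The reduction of Lemma \ref{lem:unbounded} only counts, reads binary expansions, and writes down gadgets of constant size, so it runs in logarithmic space.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:triple}}\label{app:triple}

Write $K=2^\kappa$. We use three groups of equations.

\emph{Nonnegativity.} For $1\le j\le n$, add a variable $\bar z_j$ and the equation $z_j+\bar z_j-z_0=0$.

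\emph{Halving.} For $0\le j\le n$, put $z_{j,0}:=z_j$. For $1\le t\le\kappa$, add a variable $z_{j,t}$ and the equation $z_{j,t-1}-z_{j,t}-z_{j,t}=0$. These equations force $z_{j,t}=2^{-t}z_j$.

\emph{Rows.} Put $A_{i0}:=-b_i$. Expanding each $|A_{ij}|$ in binary writes $K^{-1}\sum_{j=0}^nA_{ij}z_j$ as a sum $\ell_1+\dots+\ell_R$ of literals $\pm z_{j,t}$. Add variables $s_0,\dots,s_R$ for this row, with the equations
\[
s_0+s_0+s_0=0,\qquad s_{r-1}+\ell_r-s_r=0\quad(1\le r\le R),\qquad s_R+s_R+s_R=0.
\]

There are $O(N\log K)$ equations in total. In a solution, $z_j=1-\bar z_j\ge0$ for $1\le j\le n$, and every row of $Ay=b$ holds. So $y\in P$. Conversely, a point $y\in P$ determines all the other variables. They lie in $[-1,1]$, because each partial sum $s_r$ has absolute value at most $K^{-1}\sum_{j=0}^n|A_{ij}|<1$. This proves (a).

For (b), induction on $t$ gives $|z_{j,t}-2^{-t}z_j|\le\eta$. The equations of a row give $|\ell_1+\dots+\ell_R|\le R\eta+2\eta/3$. Since $R+2\le q$,
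\[
|(Ay-b)_i|\le K(2R+1)\eta\le3Kq\eta.
\]
If all variables are at most $1+\eta$, then $z_j\ge1-\bar z_j-\eta\ge-2\eta$ for $1\le j\le n$. \qed

\subsection{Proof of Lemma \ref{lem:simple}}\label{app:simple}

Delete $e_0$. Replace every other edge $e=vv'$, of capacity $c\in\{1,2,3\}$, by a new copy of $K_{6,6}$ with sides $\{p_1,\dots,p_6\}$ and $\{p_1',\dots,p_6'\}$, together with the edges $vp_i$ and $v'p_i'$ for $1\le i\le c$. The resulting graph $G$ is simple. An old vertex has degree equal to its total capacity, which is at most $8$. A new vertex has degree at most $7$.

In a perfect matching of $G$, at most one vertex on each side of a copy is matched outside the copy. The sides have equal size, so either both of $v,v'$ are matched into the copy or neither is. The edges $e$ for which both are form a perfect matching of $H$. This turns a packing in $G$ into a packing in $H$ of the same value. The load of $e$ is the sum of the loads of the edges $vp_i$, which is at most $c$.

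Conversely, take a packing of value $6$ in $H$ with loads $g$. The copy of $K_{6,6}$ for $e$ splits into the perfect matchings
\[
M_r:=\{p_ip_j':i+j\equiv r\pmod 6\},\qquad r=1,\dots,6.
\]
For $1\le i\le c$, the edge $p_ip_i'$ lies in $M_{2i}$, and these $c$ matchings are distinct. Let $M_{2i}^*$ be obtained from $M_{2i}$ by replacing $p_ip_i'$ with $vp_i$ and $v'p_i'$. For $1\le i\le c$, give $M_{2i}^*$ weight $g_e/c$ and $M_{2i}$ weight $1-g_e/c$. Give every other $M_r$ weight $1$. The starred matchings have total weight $g_e$, the unstarred ones have total weight $6-g_e$, and each edge receives weight at most $1$.

Draw a perfect matching $M$ of $H$ with probability proportional to its weight in the packing, so that $\Pr[e\in M]=g_e/6$. In the copy for $e$, choose a starred matching if $e\in M$ and an unstarred one otherwise, in proportion to the weights above. The union of these choices is a perfect matching of $G$. It contains each edge with probability at most $1/6$. Multiplying the probabilities by $6$ gives a packing of value $6$. \qed

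\subsection{Proof of Lemma \ref{lem:tent}}\label{app:tent}

The constraints say that $0\le t_j\le T(t_{j-1})$. For $s\in[0,1]$, let $W_j(s)$ be the maximum of $\sum_{i>j}4^{-i}t_i$ given $t_j=s$. We show by downward induction that $W_j$ has a Lipschitz constant $\lambda_j<4^{-j}$.

This holds for $W_L=0$. If it holds for $W_j$, then the function $t\mapsto4^{-j}t+W_j(t)$ is strictly increasing. So, given $t_{j-1}=s$, the only optimal choice is $t_j=T(s)$, and
\[
W_{j-1}(s)=4^{-j}T(s)+W_j(T(s)).
\]
Since $T$ is $2$-Lipschitz, we may take $\lambda_{j-1}=2(4^{-j}+\lambda_j)<4^{-(j-1)}$. This completes the induction, and shows that $t_j=T(t_{j-1})$ for every $j$ in an optimal solution. \qed

\begin{thebibliography}{99}\small

\bibitem{AlonYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 1995.

\bibitem{AnconaHRVW19} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In \emph{ICALP}, 2019.

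\bibitem{ChenKLPPS22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem{CunninghamG86} W.~H. Cunningham and J.~Green-Kr\'otki. Dominants and submissives of matching polyhedra. \emph{Math. Programming}, 1986.

\bibitem{DeLoeraO06} J.~A. De Loera and S.~Onn. All linear and integer programs are slim 3-way transportation programs. \emph{SIAM J. Optim.}, 2006.

\bibitem{DingKZ22} M.~Ding, R.~Kyng, and P.~Zhang. Two-commodity flow is equivalent to linear programming under nearly-linear time reductions. In \emph{ICALP}, 2022.

\bibitem{DobkinLR79} D.~Dobkin, R.~J. Lipton, and S.~Reiss. Linear programming is log-space hard for P. \emph{Inform. Process. Lett.}, 1979.

\bibitem{DuanPS18} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms}, 2018.

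\bibitem{Edmonds65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 1965.

\bibitem{GabowT91} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{J. ACM}, 1991.

\bibitem{Itai78} A.~Itai. Two-commodity flow. \emph{J. ACM}, 1978.

\bibitem{KathuriaLS20} T.~Kathuria, Y.~P. Liu, and A.~Sidford. Unit capacity maxflow in almost $O(m^{4/3})$ time. In \emph{FOCS}, 2020.

\bibitem{KyngZ17} R.~Kyng and P.~Zhang. Hardness results for structured linear systems. In \emph{FOCS}, 2017.

\bibitem{LeeS14} Y.~T. Lee and A.~Sidford. Path finding methods for linear programming. In \emph{FOCS}, 2014.

\bibitem{LincolnV20} A.~Lincoln and N.~Vyas. Algorithms and lower bounds for cycles and walks: small space and sparse graphs. In \emph{ITCS}, 2020.

\bibitem{Madry13} A.~M\k{a}dry. Navigating central path with electrical flows: from flows to matchings, and back. In \emph{FOCS}, 2013.

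\bibitem{Madry16} A.~M\k{a}dry. Computing maximum flow with augmenting electrical flows. In \emph{FOCS}, 2016.

\bibitem{OpenAI26} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math, September 2026.

\bibitem{PadbergR82} M.~W. Padberg and M.~R. Rao. Odd minimum cut-sets and $b$-matchings. \emph{Math. Oper. Res.}, 1982.

\bibitem{PrusaW19} D.~Pr\r{u}\v{s}a and T.~Werner. Solving LP relaxations of some NP-hard problems is as hard as solving any linear program. \emph{SIAM J. Optim.}, 2019.

\bibitem{Rothvoss17} T.~Rothvoss. The matching polytope has exponential extension complexity. \emph{J. ACM}, 2017.

\bibitem{SpielmanT04} D.~A. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.

\bibitem{Telgarsky16} M.~Telgarsky. Benefits of depth in neural networks. In \emph{COLT}, 2016.

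\bibitem{Wice26} A.~Wice. Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.

\end{thebibliography}
\end{document}
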